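\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Minimizing the Arakelov K-energy]
{A short proof of the Hattori--Odaka theorem on minimizing the Arakelov K-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori and Odaka showed that a polarized arithmetic variety with a cscK
metric and specially K-semistable reductions has the least Arakelov K-energy
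among all models of its generic fiber. We give a short proof, based on
diagonalizing one lattice of sections with respect to another.
\end{abstract}

\maketitle

\section{Introduction}

The Arakelov K-energy of Odaka \cite{O} is a height of metrized models of a
polarized variety over a number field. It varies with the metric like the
Mabuchi functional, and with the model like a Donaldson--Futaki invariant.

\begin{Notation}[Arithmetic setup]
Let $X_\eta$ be a smooth, geometrically connected projective variety of
dimension $n$ over a number field $F$, with an ample line bundle $L_\eta$.
A \emph{model} $(X,L)$ is a normal, flat, projective $\cO_F$-scheme with an
ample line bundle, extending $(X_\eta,L_\eta)$. It is \emph{metrized} by a
smooth conjugation-invariant hermitian metric $h$ on $L$ over $X(\mathbb C)$
with positive curvature form $\omega_h$. We write $K_X$ for the relative
canonical divisor and put
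\[
V=(L_\eta^n),\qquad c(H)=n\,(H_\eta\cdot L_\eta^{n-1})/V .
\]
Line bundles are written additively, and pullbacks are usually omitted.
\end{Notation}

\begin{Def}[\cite{O}]
Metrize $L$ by $h$ and $K_X$ by the volume form $\omega_h^n$. The
\emph{Arakelov K-energy} is\footnote{This is \cite[Definition 2.4]{O} divided
by $(n+1)V^2$, as in \cite[\S2.3]{HO}. One factor $V$ is missing from the
first denominator of \cite[Definition 1.1]{HO}.}
\[
h_K(X,L,h)=\frac{1}{[F:\Q]\,V}
\Bigl(\overline L^{\,n}\cdot\overline{K}_X
-\frac{c(K_X)}{n+1}\,\overline L^{\,n+1}\Bigr).
\]
\end{Def}

Odaka conjectured that the minimizers of $h_K$ are the models with
K-semistable reductions and a constant scalar curvature K\"ahler (cscK)
metric. Hattori and Odaka proved the following part of this conjecture.

\begin{Thm}[\cite{HO}; stated precisely as Theorem \ref{main}]
A model with a cscK metric, whose reductions are specially K-semistable with
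respect to the Frobenius $\delta$-invariant, minimizes $h_K$ among the
metrized models over all finite extensions of $F$.
\end{Thm}

Their proof follows Hattori's argument over complex curves \cite{H}, and it
is the only one we know of. (See \cite{AB} for related results on arithmetic
log surfaces.) It bounds $h_K$ by a twisted Ding functional plus a J-energy.
For the first it uses twisted K\"ahler--Einstein metrics, a comparison of
$\delta$-invariants across characteristics, and auxiliary glued models. For
the second it uses approximations of non-finitely generated filtrations, the
Okounkov body estimates of \cite{H}, and a very general divisor over an
uncountable residue field.

We need none of these. At each prime we choose a basis $s_i$ of $H^0(X,mL)$
such that the $\pi^{-w_i}s_i$ form a basis for the competing model. The
divisors of the $s_i$ bound the discrepancies directly (Lemma \ref{ent}).
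The weights $w_i$ define a test configuration of the reduction, and we
compare its J-energy with that of the model by perturbing the polarization
and taking Frobenius powers of the $s_i$ (Lemma \ref{J}).

Two substantial results are quoted, and both are also quoted in \cite{HO}:
cscK metrics minimize the Mabuchi functional \cite{BB}, and inversion of
adjunction holds in mixed characteristic \cite{ST}. For non-normal
reductions we take the latter in the form of \cite{MSTWW}.

Several ideas come from earlier work. The splitting into entropy and J-energy
is the Chen--Tian formula, in the form of \cite{BHJ,O}. Over a trivially
valued field, the bound for the entropy by the $\delta$-invariant is in
\cite{BoJ}. Comparing two lattices of sections and using basis type divisors
\cite{FO} follows \cite{BX,H}. Lemma \ref{spec} is in the tradition of
\cite{Mum} and of the comparison of arcs with test configurations in
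\cite{Sz}. Lemma \ref{frob} replaces a uniform estimate obtained from
Okounkov bodies in \cite{BlJ}. Section \ref{ext} uses an argument of Kempf
\cite{Ke}.

\section{Preliminaries}

We recall the stability notions in \S\ref{sJ} and \S\ref{sdelta}, and prove
two elementary lemmas in \S\ref{sw}.

\subsection{Review of J-stability}\label{sJ}

\begin{Notation}[Local setup]\label{loc}
Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field
$k$. Let $X$ be a flat projective $R$-scheme with fibers of pure dimension
$n$, closed fiber $X_0$, and an ample line bundle $L$. A \emph{modification}
is a morphism $Y\to X$ of flat projective $R$-schemes which is an isomorphism
on generic fibers. A \emph{vertical divisor} is a $\Q$-Cartier divisor $G$ on
some modification $Y$, supported on $Y_0$.
\end{Notation}

For $\mathbb R$-line bundles $A,H$ on $X$ and a vertical divisor $G$, put
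\begin{align*}
E_A(G)&=\int_0^1 G\cdot(A+xG)^n\,dx,\\
E^H_L(G)&=\frac{d}{d\epsilon}\Big|_{\epsilon=0}E_{L+\epsilon H}(G)
=n\int_0^1G\cdot H\cdot(L+xG)^{n-1}\,dx,\\
J^H(G)&=E_L^H(G)-c(H)E_L(G).
\end{align*}
The first two are the expansions of $\frac1{n+1}((A+G)^{n+1}-A^{n+1})$ and
$H\cdot((L+G)^n-L^n)$. The number $J^H(G)$ is linear in $H$ and does not
change when a multiple of $Y_0$ is added to $G$. Integration by parts gives
\begin{equation}\label{JL}
J^L(G)=E_L(G)-G\cdot(L+G)^n .
\end{equation}

A test configuration $(\mathcal X,\mathcal L)$ of exponent $m$ for $(X_0,L)$
determines a vertical divisor $\Gamma$ over $X_0\times\Spec k[t]_{(t)}$, by
writing $\mathcal L=m(L+\Gamma)$ on a modification dominating $\mathcal X$.
Its non-archimedean $\mathrm J^H$-functional is $m^{n+1}J^H(\Gamma)$.

\begin{Def}
$(X_0,L)$ is \emph{$\mathrm J^H$-semistable} if $J^H(\Gamma)\ge0$ for every
test configuration defined over $k$.
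\end{Def}

\subsection{The Frobenius $\delta$-invariant}\label{sdelta}

Let $Z$ be a normal variety over a perfect field of characteristic $p$, and
let $\Delta\ge0$ be a $\Q$-divisor. The pair $(Z,\Delta)$ is \emph{F-pure} if
$\cO_Z\to F^e_*\cO_Z(\lfloor(p^e-1)\Delta\rfloor)$ splits locally for all
large $e$. It is \emph{sharply F-pure} if this holds for some $e\ge1$ with
the round-up in place of the round-down. Both conditions can be checked over
the algebraic closure. If $(Z,\Delta)$ is F-pure, then $(Z,a\Delta)$ is
sharply F-pure for $0\le a<1$.

\begin{Def}[{\cite[\S2.2]{HO}}]
Let $k$ be finite and $\overline{X_0}=X_0\otimes\overline k$ be normal and
F-pure. Set
\[
\delta^F(X_0,L)=\liminf_{m\to\infty}\ \inf_D\
\sup\{a\mid(\overline{X_0},aD)\text{ is F-pure}\},
\]
where $D=\frac1{mN}\sum_{i=1}^N\dv(s_i)$ and $s_1,\dots,s_N$ runs over the
bases of $H^0(\overline{X_0},mL)$.
\end{Def}

The examples in \cite{HO} include nodal curves, so we also admit non-normal
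F-pure fibers. We take them to be Gorenstein in codimension one, so that
$K_{X_0}$ is defined, and we put $\delta^F=0$, as \cite{H} does for $\delta$.
The formula gives the same value, since every map $F^e_*\cO\to\cO$ preserves
the conductor (see \S\ref{nonnormal}).

The next statement is \cite[Theorem 3.8]{ST} applied to the completed local
rings of $X$.

\begin{Thm}[Sato--Takagi]\label{ST}
Let $R=\cO_{F,\p}$. Assume that $X$ and $X_0$ are normal and integral and
that $K_X$ is $\Q$-Cartier. Let $D\ge0$ be a $\Q$-Cartier divisor not
containing $X_0$. If $(X_0,D|_{X_0})$ is sharply F-pure, then $(X,X_0+D)$ is
log canonical along $X_0$.
\end{Thm}

In this situation, let $Y$ be a normal modification and $P$ a component of
$Y_0$. Then $\ord_P(K_{Y/X}-Y_0-D)\ge-1$ and $\ord_PY_0\ge1$, so
\begin{equation}\label{lc}
\ord_PK_{Y/X}\ge\ord_PD .
\end{equation}

\subsection{Weighted sections}\label{sw}

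Let $Z$ be a projective scheme of pure dimension $n$ over a field. Let
$s=(s_i)$ be a finite family of sections of a line bundle $A$ which defines a
closed immersion, and give $s_i$ a real weight $w_i\ge0$. For $l\gg0$ the
monomials of degree $l$ in $s$ span $H^0(Z,lA)$. Let $\cF_l^\lambda$ be the
span of those of weight at least $\lambda$, and put
\[
W_l(s,w)=\int_0^\infty\dim\cF^\lambda_l\,d\lambda,\qquad
e(s,w)=\limsup_{l\to\infty}\frac{n!\,W_l(s,w)}{l^{n+1}} .
\]
Choosing monomials in order of decreasing weight gives a basis adapted to all
the $\cF_l^\lambda$. Hence $W_l$ is the largest total weight of a monomial
basis of $H^0(Z,lA)$.

\begin{Lem}\label{spec}
In Notation \ref{loc}, let $s_1,\dots,s_N\in H^0(X,A)$ define a closed
immersion, and let $\bar s_i=s_i|_{X_0}$. Let $w_i\ge0$ be integers and $G$ a
vertical Cartier divisor such that the $\pi^{-w_i}s_i$ are generating
sections of $A+G$. Let $\Lambda_l$ be the $R$-span of their monomials of
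degree $l$. Then $G\ge0$, and:
\begin{enumerate}
\item $\length(\Lambda_l/H^0(X,lA))=E_A(G)\,l^{n+1}/n!+O(l^n)$.
\item $E_A(G)\ge e(\bar s,w)$. Equality holds if $R=k[t]_{(t)}$, $\pi=t$, and
$(X,A,s)$ is pulled back from $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
The $s_i$ generate $A$ and are sections of $A+G$, so $G\ge0$.

(i) Let $M$ be $A$ or $A+G$, and let $f\colon Y\to\mathbb P^{N-1}_R$ be given
by its generating sections. On the generic fiber $f$ is a closed immersion.
So the sheaves $R^jf_*\cO_Y$ for $j>0$, and the cokernel of
$\cO_{\mathbb P}\to f_*\cO_Y$, are supported on $f(Y_0)$, which has dimension
at most $n$. By Serre vanishing, $H^j(Y,lM)$ has length $O(l^n)$ for $j>0$,
and the monomials span a submodule of colength $O(l^n)$ in $H^0(Y,lM)$. Up to
$O(l^n)$, the length in (i) is therefore
\[
\chi\Bigl(\frac{\cO_Y(lA+lG)}{\cO_Y(lA)}\Bigr)
=\sum_{i=1}^l\chi\bigl(\cO_G(lA+iG)\bigr)
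=\sum_{i=1}^l\frac{G\cdot(lA+iG)^n}{n!}+O(l^n).
\]
This is a Riemann sum for $E_A(G)\,l^{n+1}/n!$.

(ii) Let $l\gg0$, and take a monomial basis $\{\bar s^\alpha\}$ of
$H^0(X_0,lA)$ adapted to $\cF_l^\bullet$. By Nakayama's lemma $\{s^\alpha\}$
is an $R$-basis of $H^0(X,lA)$. The elements
$\pi^{-\langle\alpha,w\rangle}s^\alpha$ span a sublattice of $\Lambda_l$
which contains $H^0(X,lA)$ with colength $W_l(\bar s,w)$. Now apply (i). In
the product case this sublattice is all of $\Lambda_l$, because each monomial
is a $k$-linear combination of basis monomials of no smaller weight.
\end{proof}

\begin{Lem}\label{frob}
Let $Z$ be reduced, over a perfect field of characteristic $p$, and let $L$
be ample. There is a constant $C$ such that, whenever $mL$ is very ample,
\[
e(s,w)\ge\frac{n!}{(1+C/m)^{n+1}}\sum_iw_i
\]
for every basis $s$ of $H^0(Z,mL)$ and all weights $w_i\ge0$.
\end{Lem}

\begin{proof}
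Choose rational functions $x_1,\dots,x_n$ forming a separating transcendence
basis on each component of $Z$. Write $x_j=f_j/f_0$ with
$f_0,\dots,f_n\in H^0(Z,rL)$ and $f_0$ a nonzerodivisor. For $q=p^e$, the
$q^n$ monomials $x^\beta$ with $0\le\beta_j<q$ are linearly independent over
the $q$-th powers of rational functions.

Put $d=m\lceil nq/m\rceil$ and $l=q+rd/m$. The sections
\[
s_i^{\,q}\cdot x^\beta f_0^{\,d}\in H^0(Z,lmL)
\]
are linearly independent. Indeed, a relation with coefficients $a_{i\beta}$
forces $\sum_ia_{i\beta}^{1/q}s_i=0$ for each $\beta$. The factor
$x^\beta f_0^d$ is a regular section of $rdL$, so for $q\gg0$ it is a
polynomial in $s$. All weights are nonnegative, so the displayed section lies
in $\cF_l^{qw_i}$. Hence $W_l\ge q^{n+1}\sum w_i$. As $q\to\infty$ we have
$l/q\to1+nr/m$, and we can take $C=nr$.
\end{proof}

\section{The main theorem and its proof}

\begin{Thm}[{\cite[Theorems 1.3 and 3.1]{HO}}]\label{main}
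Let $(X,L,h)$ be a metrized model with $K_X$ $\Q$-Cartier. Assume:
\begin{enumerate}
\item \textup{(infinite places)} $\omega_h$ has constant scalar curvature.
\item \textup{(finite places)} For every nonzero prime $\p$, the geometric
fiber $\overline{X_\p}$ is F-pure, the class
$H_\p=K_{X_\p}+\delta^F(X_\p,L_\p)L_\p$ is nef, and $(X_\p,L_\p)$ is
$\mathrm J^{H_\p}$-semistable.
\end{enumerate}
Then $h_K(X,L,h)\le h_K(X',L',h')$ for every finite extension $F'/F$ and
every metrized model $(X',L',h')$ of $(X_\eta,L_\eta)\otimes_FF'$.
\end{Thm}

We first treat $F'=F$ and normal reductions. Each of these restrictions is
used in one step only. They are removed in \S\ref{ext} and
\S\ref{nonnormal}.

\subsection{The proof}\label{core}

Let $Y$ be the normalized graph of $X\dashrightarrow X'$, and write $L'=L+G$
on $Y$ with $G$ vertical. Fix a prime $\p$ and localize at $R=\cO_{F,\p}$.
Put $\delta=\delta^F(X_0,L)$ and $H=K_X+\delta L$, so that $H|_{X_0}=H_\p$.

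The two lemmas below are unaffected by adding a multiple of $Y_0$ to $G$, so
we assume $G\ge0$. Then $H^0(X,mL)\subset H^0(X',mL')$. By the elementary
divisor theorem there are sections $s_i$ and integers $w_i\ge0$, depending on
$m$, with
\[
H^0(X,mL)=\bigoplus_{i=1}^NRs_i,\qquad
H^0(X',mL')=\bigoplus_{i=1}^NR\,\pi^{-w_i}s_i .
\]
From now on $m$ is large and divisible. In particular the $\bar s_i$ form a
basis of $H^0(X_0,mL)$. Lemma \ref{spec}(i), applied in one fixed degree in
which both polarizations are very ample, gives
\begin{equation}\label{RR}
\lim_{m\to\infty}\frac{n!}{m^{n+1}}\sum_iw_i=E_L(G).
\end{equation}

\begin{Lem}\label{ent}
$K_{Y/X}\cdot L'^n\ge\delta\,J^L(G)$.
\end{Lem}

\begin{proof}
If $\delta=0$, we only need $K_{Y/X}\ge0$, which is \eqref{lc} with $D=0$.
Otherwise fix a rational number $0<a<\delta$ and put
$D=\frac1{mN}\sum\dv(s_i)$. For large $m$ the pair $(X_0,aD|_{X_0})$ is
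sharply F-pure, so \eqref{lc} applies to $aD$. Since $\pi^{-w_i}s_i$ is a
section of $m(L+G)$, we have $\dv(s_i)\ge w_iY_0-mG$ on $Y$. Therefore
\[
K_{Y/X}\ge a\Bigl(\frac{\sum w_i}{mN}\,Y_0-G\Bigr).
\]
Intersect with $L'^n$, where $L'$ is nef, and let $m\to\infty$. We have
$Y_0\cdot L'^n=V$ and $N\sim Vm^n/n!$, so \eqref{RR} and \eqref{JL} give
\[
K_{Y/X}\cdot L'^n\ge a\bigl(E_L(G)-G\cdot L'^n\bigr)=a\,J^L(G).
\]
Finally let $a\to\delta$.
\end{proof}

\begin{Lem}\label{J}
$J^H(G)\ge0$.
\end{Lem}

\begin{proof}
Put $c=c(H)\ge0$. Fix rational numbers $\epsilon>0$ and $\delta'>\delta$, and
let $B=\epsilon(K_X+\delta'L)$. Both $B$ and $B-\epsilon H$ are ample. Let
$u=(u_j)$ be a basis of $H^0(X,mB)$. The family $su=(s_iu_j)$ of sections of
$m(L+B)$ embeds $X$, and we give $s_iu_j$ the weight $w_i$.

The closure of the image of
\[
X_0\times\mathbb G_m\to\mathbb P^{N-1}\times\mathbb A^1,\qquad
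(x,t)\mapsto([t^{-w_i}\bar s_i(x)],t),
\]
is a test configuration. Let $\Gamma$ be its vertical divisor, so that the
$t^{-w_i}\bar s_i$ generate $m(L+\Gamma)$. Then $\Gamma$ is effective and
$L+x\Gamma$ is nef for $0\le x\le1$. So every term in the expansion of
$\Gamma\cdot((L+x\Gamma)+B)^n$ in powers of $B$ is nonnegative. Keeping the
first two terms and then using $\mathrm J^H$-semistability, we get
\[
E_{L+B}(\Gamma)\ \ge\ E_L(\Gamma)+E_L^B(\Gamma)
\ \ge\ E_L(\Gamma)+\epsilon E_L^H(\Gamma)
\ \ge\ (1+\epsilon c)E_L(\Gamma).
\]
Multiply by $m^{n+1}$. The equality case of Lemma \ref{spec}(ii) at both
ends, followed by Lemma \ref{frob}, yields
\begin{equation}\label{key}
e(\bar s\bar u,w)\ge\kappa_m\sum_iw_i,\qquad
\kappa_m=\frac{n!\,(1+\epsilon c)}{(1+C/m)^{n+1}} .
\end{equation}

On $Y$, the sections $\pi^{-w_i}s_iu_j$ generate $m(L+B+G)$. So Lemma
\ref{spec}(ii) gives $m^{n+1}E_{L+B}(G)\ge e(\bar s\bar u,w)$. Combining this
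with \eqref{key} and \eqref{RR} and letting $m\to\infty$, we obtain
$E_{L+B}(G)\ge(1+\epsilon c)E_L(G)$. As $\delta'\to\delta$ this becomes
\[
\frac{E_{L+\epsilon H}(G)-E_L(G)}{\epsilon}\ge c\,E_L(G),
\]
and letting $\epsilon\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Proposition 2.8]{O}, the difference $h_K(X,L,h')-h_K(X,L,h)$ is a
positive multiple of the Mabuchi energy of $\omega_{h'}$ relative to
$\omega_h$. It is nonnegative, because a cscK metric minimizes the Mabuchi
energy in its K\"ahler class \cite[Corollary 1.2]{BB}.

Now keep the metric $h'$ and change the model. By the projection formula we
may compute on $Y$, where $\overline{L'}=\overline L+G$ and
$\overline K_Y=\overline K_X+K_{Y/X}$. The divisors $G$ and $K_{Y/X}$ lie
over finitely many primes. Expanding the definition gives
\[
h_K(X',L',h')-h_K(X,L,h')
=\sum_\p\frac{\log\#(\cO_F/\p)}{[F:\Q]\,V}
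\Bigl(K_{Y/X}\cdot L'^n+J^{K_X}(G)\Bigr)_\p .
\]
By Lemmas \ref{ent} and \ref{J}, each bracket is at least
$\delta J^L(G)+J^{K_X}(G)=J^H(G)\ge0$.
\end{proof}

\subsection{Extension of the base field}\label{ext}

The scheme $X\otimes\cO_{F'}$ has smooth generic fiber and reduced closed
fibers, so it is normal. Its relative canonical divisor is the pullback of
$K_X$, and its Arakelov K-energy is that of $X$. All the hypotheses clearly
pass to it, except J-semistability. That was used only to prove \eqref{key},
and the proof applies to every basis of $H^0(X_0,mL)$ with integer weights
$w_i\ge0$. We may choose $u$ over the original ring $R$. So the next lemma
suffices.

\begin{Lem}
For every finite extension $k'/k$, inequality \eqref{key} holds for every
basis $\bar s$ of $H^0(X_0,mL)\otimes k'$ and all real weights $w_i\ge0$.
\end{Lem}

\begin{proof}
Put $\Phi(\bar s,w)=\kappa_m\sum w_i-e(\bar s\bar u,w)$. Each $W_l$ is a
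maximum of linear forms in $w$ with coefficients $O(l^{n+1})$. So for fixed
$\bar s$, the function $\Phi$ is concave, Lipschitz, and homogeneous of
degree one. In particular $\Phi\le0$ for all real weights when $\bar s$ is
defined over $k$.

Both $\Phi$ and the Euclidean norm $\|w\|$ depend only on the filtration
$\lambda\mapsto\langle\bar s_i\mid w_i\ge\lambda\rangle$, and both are
invariant under $\mathrm{Gal}(k'/k)$. Suppose $\Phi$ is somewhere positive.
There are finitely many bases over the finite field $k'$, so $\Phi$ attains a
maximum $M>0$ on the filtrations of norm one.

Any two filtrations have a common adapted basis. Two distinct maximizers
would therefore give weight vectors $w\ne w'$ with $\Phi(w+w')\ge2M$ and
$\|w+w'\|<2$, which is impossible. So the maximizer is unique, and hence
Galois invariant. It then has an adapted basis defined over $k$, which
contradicts $M>0$.
\end{proof}

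\subsection{Non-normal reductions}\label{nonnormal}

If $X_0$ is not normal, then $\delta=0$, and the only step left to justify is
$K_{Y/X}\ge0$ in Lemma \ref{ent}. The statement in \cite{ST} asks for a
$\Q$-Cartier prime divisor, which excludes a fiber with several branches. We
adapt the method of \cite{ST}, starting from the restriction theorem of
\cite{MSTWW}.

For an F-finite normal domain $S$ and a $\Q$-divisor $\Theta\ge0$, the test
ideal $\tau(S,\Theta)$ is the smallest nonzero ideal preserved by all maps
$F^e_*S(\lceil(p^e-1)\Theta\rceil)\to S$. It decreases as $\Theta$ grows, and
$\tau(S,\Theta+\dv b)=b\,\tau(S,\Theta)$.

\begin{Thm}[\cite{MSTWW}]\label{restr}
Let $A$ be a complete normal local domain of mixed characteristic $(0,p)$
with F-finite residue field. Let $Z$ be a prime divisor of characteristic
$p$, with normalization $\Spec S$. Let $\Delta\ge0$ be a $\Q$-divisor not
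containing $Z$ such that $K_A+Z+\Delta$ is $\Q$-Cartier, and let $\Theta$ be
the different of $Z+\Delta$ on $\Spec S$. Let $P$ be an exceptional prime
divisor of a proper birational morphism $\mu\colon Y\to\Spec A$ with $Y$
normal. Then every element of $\tau(S,\Theta)$ is the image of some $g\in A$
with
\[
\ord_Pg\ge\bigl\lfloor\ord_P\bigl(\mu^*(K_A+Z+\Delta)-K_Y\bigr)\bigr\rfloor .
\]
\end{Thm}

Indeed, the adjoint ideal of \cite{MSTWW} satisfies this bound by Theorem B
there. It maps onto the BCM test ideal of $(S,\Theta)$ by Theorem 3.1 there
and the last diagram of its proof. That ideal is $\tau(S,\Theta)$ by
\cite[\S2.2]{MS}.

\begin{Lem}
Let $R=\cO_{F,\p}$ and let $X$ be normal with $K_X$ $\Q$-Cartier. If $X_0$ is
F-pure and Gorenstein in codimension one, then $K_{Y/X}\ge0$ for every normal
modification $Y$.
\end{Lem}

\begin{proof}
Suppose $\ord_PK_{Y/X}=-a<0$. Then $P$ is exceptional. Base change to the
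completion $(A,\mathfrak m)$ of $X$ at the generic point of the image of $P$.
Let $Z$ be a component of $\dv\pi$ in $\Spec A$, with normalization
$\Spec S$. Since $A/\pi$ is Gorenstein in codimension one, the different
$\Theta$ of $\dv\pi$ is the conductor divisor.

Let $\phi$ be a Frobenius splitting of $A/\pi$, extended to the total ring of
fractions, and let $\mathfrak c$ be the conductor ideal. For
$z\in\mathfrak c$ and $y$ in the normalization, $y\phi(z)=\phi(y^pz)$ lies in
$A/\pi$. Thus $\phi(\mathfrak c)\subset\mathfrak c$. It follows that
$z\phi(y)=\phi(z^py)\in\mathfrak c$, so $\phi(y)$ is integral. Hence $\phi$
induces a splitting of $S$ preserving $S(-\Theta)$, that is, a map
$F_*S((p-1)\Theta)\to S$ sending $1$ to $1$.

Fix $0\ne b\in\tau(S,\Theta)$ and a rational number $0<\theta<1$. The ideal
$\tau(S,\Theta+\theta\dv b)$ contains $b^2$. It is preserved by
$y\mapsto\phi^e(b^{q-2}y)$ once $q=p^e$ satisfies $q-2\ge\theta(q-1)$. So it
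contains $\phi^e(b^q)=b$.

By Theorem \ref{restr} with $Z+\Delta=\dv\pi$, the element $b$ has a lift to
$A$. Given any lift $g$, apply the theorem with
$Z+\Delta=\dv\pi+\theta\dv g$ and $\theta$ close to $1$. We get a lift $g'$
with
\[
\ord_Pg'\ge\lfloor a+\ord_P\pi+\theta\ord_Pg\rfloor\ge\ord_Pg+1 .
\]
So $b$ has lifts of arbitrarily large order along $P$. By Chevalley's lemma,
each power of $\mathfrak m$ contains all elements of large enough order.
Hence $b\in\bigcap_j\mathfrak m^jS=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main} in all cases.

\begin{thebibliography}{MSTWW}

\bibitem[AB]{AB} R.~Andreasson, R.~J.~Berman,
\emph{Sharp bounds on the height of K-semistable Fano varieties II, the log
case}, arXiv:2312.05064.

\bibitem[BB]{BB} R.~J.~Berman, B.~Berndtsson,
\emph{Convexity of the K-energy on the space of K\"ahler metrics and
uniqueness of extremal metrics}, J. Amer. Math. Soc. \textbf{30} (2017).

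\bibitem[BlJ]{BlJ} H.~Blum, M.~Jonsson,
\emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365}
(2020).

\bibitem[BX]{BX} H.~Blum, C.~Xu,
\emph{Uniqueness of K-polystable degenerations of Fano varieties},
Ann. of Math. \textbf{190} (2019).

\bibitem[BHJ]{BHJ} S.~Boucksom, T.~Hisamoto, M.~Jonsson,
\emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of
pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[BoJ]{BoJ} S.~Boucksom, M.~Jonsson,
\emph{A non-Archimedean approach to K-stability, II: divisorial stability and
openness}, arXiv:2206.09492.

\bibitem[FO]{FO} K.~Fujita, Y.~Odaka,
\emph{On the K-stability of Fano varieties and anticanonical divisors},
Tohoku Math. J. \textbf{70} (2018).

\bibitem[H]{H} M.~Hattori,
\emph{Minimizing CM degree and specially K-stable varieties},
arXiv:2211.03108.

\bibitem[HO]{HO} M.~Hattori, Y.~Odaka,
\emph{Minimization of Arakelov K-energy for many cases}, arXiv:2211.03415.

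\bibitem[Ke]{Ke} G.~Kempf,
\emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[MS]{MS} L.~Ma, K.~Schwede,
\emph{Singularities in mixed characteristic via perfectoid big
Cohen--Macaulay algebras}, Duke Math. J. \textbf{170} (2021), 2815--2890.

\bibitem[MSTWW]{MSTWW} L.~Ma, K.~Schwede, K.~Tucker, J.~Waldron, J.~Witaszek,
\emph{An analogue of adjoint ideals and PLT singularities in mixed
characteristic}, J. Algebraic Geom. \textbf{31} (2022); arXiv:1910.14665.

\bibitem[Mum]{Mum} D.~Mumford,
\emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977).

\bibitem[O]{O} Y.~Odaka,
\emph{Canonical K\"ahler metrics and arithmetics: generalizing Faltings
heights}, Kyoto J. Math. \textbf{58} (2018); arXiv:1508.07716.

\bibitem[ST]{ST} K.~Sato, S.~Takagi,
\emph{Arithmetic and geometric deformations of $F$-pure and $F$-regular
singularities}, Amer. J. Math.; arXiv:2103.03721.

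\bibitem[Sz]{Sz} G.~Sz\'ekelyhidi,
\emph{Filtrations and test-configurations}, Math. Ann. \textbf{362} (2015).

\end{thebibliography}

\end{document}
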